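\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The flocking transition at fixed density]{The flocking transition at fixed density for self-propelled particles with finite-range alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noisy self-propelled particles with finite-range alignment can undergo a flocking transition in the thermodynamic limit, in every dimension $d\ge2$. The density, speed, noise and interaction radius stay fixed while the volume grows. We introduce two off-lattice models of Vicsek type and compute their unique stationary laws. The first has a rotation-invariant rule. It has long-range polar order if and only if the density exceeds a critical value, which we express exactly through oriented percolation. Above this value, a gas at the critical density coexists with flocks of macroscopic size. The second model has finitely many headings, and its noise is bounded below for every particle. It is ordered on a wide range of densities, and on part of this range it keeps its direction for a time exponential in $L^{d-1}$, where $L$ is the size of the system. In both models a particle aligns by copying a heading. The original Vicsek rule, which averages headings, is not covered.
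\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Vicsek et al.\ \cite{Vic} simulated $N$ particles with positions $x_i$ in a torus of side $L$ and headings $\omega_i$ on the unit sphere. The particles move at constant speed and align, with some error, on those within a fixed distance. The question was whether the polarisation
\[
\Phi=\frac1N\sum_{i=1}^N\omega_i
\]
stays away from zero when $N,L\to\infty$ at fixed density. The simulations indicated that it does at high density or low noise, and Toner and Tu \cite{TT} argued that this order survives even in the plane.

The mathematical theory has mostly taken a mean-field limit first. The kinetic equation was introduced by Degond and Motsch \cite{DM}. Its Cauchy theory and its derivation from particles are studied by Bolley, Ca\~nizo and Carrillo \cite{BCC} and, for general interactions, by Briant, Diez and Merino-Aceituno \cite{BDM}, whose paper is our starting point. Phase transitions are proved for the space-homogeneous equation in \cite{FL,DFL}, and the stability of equilibria in inhomogeneous models is studied in \cite{MSW,BF}. Hydrodynamic equations with a flocking transition have also been derived for lattice gases whose rates are scaled with $L$ \cite{KEBT}.

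These limits remove the fluctuations, and at fixed density it is the fluctuations that decide whether order survives. Tasaki \cite{Tas} proved that order is absent from planar equilibrium models with the usual alignment energy, and noted that almost nothing rigorous is known about ordered phases. Benvegnen et al.\ \cite{Ben} found that rare counter-propagating droplets destroy the ordered phase of the active Ising model. They concluded that flocks with a discrete symmetry are only metastable, in every dimension. Part of the ordered phase of the Vicsek model appears to be metastable as well \cite{DCMS}. We know of no proof of a flocking transition at fixed density for particles with constant speed, finite-range alignment and noise. This paper gives one for two models.

\subsection{Particular case: finitely many headings}

Let $d\ge2$, $L\ge10$ and $\Omega_L=(\R/L\Z)^d$. In both models the particles move by
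\[
\dot x_i=v\,\omega_i,\qquad v>0 .
\]
Each particle has an independent Poisson clock of rate one, and may change its heading when its clock rings. The particles sharing a heading $\omega$ form a \emph{group}. We write $\gamma_\omega$ for their positions, and $\gamma^i_\omega$ for the same configuration without particle $i$. Let $B$ be the open unit ball, and let $|\cdot|$ denote volume or cardinality.

In the \textbf{clock model} the headings belong to a set $E\subset\Sp$ of $q$ vectors which span $\R^d$ and sum to zero. When its clock rings, particle $i$ draws its new heading from the probability proportional to
\begin{equation}\label{eq:clock}
\mathcal K_i=\sum_{e\in E}\exp\big(\beta\,|(x_i+B)\cap(\gamma_e^i+B)|\big)\,\delta_e .
\end{equation}
This is a noisy majority rule. A heading is favoured according to how much of the particle's neighbourhood is covered by those who follow it, and $\beta>0$ is the inverse noise. As in the normalised Vicsek model, the strength of alignment is bounded: every heading is always chosen with probability at least $e^{-\beta|B|}/q$. The model is an off-lattice relative of the active Ising and Potts models \cite{ST,CMPR}.

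\subsection{The rotation-invariant model}\label{sec:sph}

In the \textbf{spherical model} all headings in $\Sp$ are allowed. A particle either copies the heading of a neighbour, as in the voter-like flocks of \cite{BV}, or \emph{tumbles} to a uniformly random heading.

Let $W_\omega=\{y\in B:y\cdot\omega<0\}$. Within a group of heading $\omega$, we say that $x$ \emph{sees} $y$ if $x\in y+W_\omega$, that is, if $y$ lies in the half-ball ahead of $x$. A \emph{chain} is a sequence of at least two points, each of which sees the next. A \emph{leader} of a configuration $\gamma$ is a point of $\gamma$ that sees no point of $\gamma$. An additional point $x$ is \emph{redundant} for $(\gamma,\omega)$ if:
\begin{itemize}
\item[(R1)] $\gamma\cup\{x\}$ and $\gamma$ have the same number of leaders;
\item[(R2)] whenever $y\in\gamma$ sees $x$ and $x$ sees $z\in\gamma$, there is a chain from $y$ to $z$ in $\gamma\cap(x+2B)$.
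\end{itemize}
Adding $x$ changes the number of leaders by
\[
\mathbf 1\{x\text{ sees no point of }\gamma\}-\#\{\text{leaders of $\gamma$ that see }x\}.
\]
Hence both conditions depend only on $\gamma\cap(x+2B)$.

Particle $i$ is \emph{alone} if no other particle within distance one has its heading. It is \emph{free} if it is alone or if $x_i$ is redundant for $(\gamma^i_{\omega_i},\omega_i)$. When its clock rings, a particle that is not free keeps its heading. A free particle draws a new one from the probability proportional to
\begin{equation}\label{eq:sph}
\mathcal K_i=\eta\,d\omega+\sum_{\omega:\ x_i\text{ redundant for }(\gamma^i_\omega,\omega)}
\exp\big(\beta\,|(x_i+W_\omega)\cap(\gamma^i_\omega+W_\omega)|\big)\,\delta_\omega .
\end{equation}
Here $d\omega$ is the uniform probability on $\Sp$ and $\eta>0$ is the noise. The rule has range two, commutes with the isometries of $\R^d$, and uses no variables besides positions and headings.

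A group is \emph{admissible} if it has exactly one leader and no closed chain. The state space consists of the states whose groups are all admissible, and we shall see that the dynamics preserves it. It contains every state with pairwise distinct headings.

\begin{theorem}[Flocking transition]
Let $d\ge2$ and let $\beta$ be large. There is an explicit constant $\chi=\chi(d,\beta)\in(0,\infty)$ such that, for all $v,\eta,\rho>0$, the stationary spherical model satisfies
\[
\liminf_{L\to\infty,\ N/L^d\to\rho}\E|\Phi|^2>0\quad\text{if and only if}\quad\rho>\eta\beta\chi .
\]
\end{theorem}

The precise statement is Theorem \ref{th:sph}. Theorem \ref{th:clock} treats the clock model.

\subsection{Aims of the paper}

Our aims are:
\begin{itemize}
\item[(i)] to identify the stationary law of both models for all $N$ and $L$ (Theorem \ref{th:law});
\item[(ii)] to locate the transition of the spherical model and describe its ordered phase (Theorem \ref{th:sph});
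\item[(iii)] to prove order in the clock model, where no particle is ever shielded from the noise (Theorem \ref{th:clock}).
\end{itemize}

The two rules were chosen to be solvable, and this limits what they tell us. Headings are copied exactly, so there are no spin waves and the theorem of \cite{Tas} does not apply. The stationary laws do not depend on $v$. The order comes from a liquid--gas transition, as in the picture of \cite{ST}, and not from the Toner--Tu mechanism. The corresponding question for the Brownian dynamics of \cite{DM,BDM} remains open.

\subsection{Structure of the paper}

Section \ref{sec:results} states the results. Section \ref{sec:law} identifies the stationary laws. Sections \ref{sec:sphproof} and \ref{sec:clockproof} treat the spherical model and the clock model. The Appendix states the known results that we use.

\section{Main results and strategy}\label{sec:results}

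\subsection{Framework and notations}

We put $V=L^d$ and $\alpha=(d-1)/d$, so that $V^\alpha=L^{d-1}$. All limits are taken as $L\to\infty$ with $N/V\to\rho\in(0,\infty)$ and the other parameters fixed. An event holds \emph{with high probability} if its probability tends to one. Positive constants $c,C$ may change from line to line and never depend on $L$.

For the clock model define, with counting measure on the headings,
\begin{equation}\label{eq:mclock}
m_N=\prod_{e\in E}e^{-\beta|\gamma_e+B|}\;dx_1\cdots dx_N .
\end{equation}
For the spherical model define
\begin{equation}\label{eq:msph}
m_N=\sum_\pi\prod_{A\in\pi}\mathbf 1\{(x_A,\omega_A)\text{ admissible}\}\;\eta\,e^{-\beta|x_A+W_{\omega_A}|}\,dx_A\,d\omega_A .
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,N\}$, $x_A=(x_i)_{i\in A}$, and all particles of $A$ have heading $\omega_A$. In both cases $\mu_N$ denotes $m_N$ normalised to a probability.

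\begin{theorem}[Stationary law]\label{th:law}
In both models, for all values of the parameters, $\mu_N$ is the unique stationary law. From any initial state, the law at time $t$ converges to $\mu_N$ in total variation.
\end{theorem}

The reason is simple. A Gibbs measure that couples positions and headings is normally destroyed by transport. In \eqref{eq:mclock} and \eqref{eq:msph} only particles with \emph{equal} velocities interact, and transport does not change their relative positions. From now on, expectations for the particle systems refer to $\mu_N$.

\subsection{The spherical model: strategy and results}

Let $\Pi$ be a Poisson process of intensity $\beta$ in $\R^d$ and fix $\omega$. Let $\C$ consist of the origin and of all points of $\Pi$ from which a chain in $\Pi\cup\{0\}$ leads to the origin. This is the cluster of the origin in oriented continuum percolation. The quantities
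\begin{equation}\label{eq:rhoc}
p_n=\Pp(|\C|=n),\qquad \chi=\sum_{1\le n<\infty}np_n,\qquad \rho_c=\eta\beta\chi
\end{equation}
do not depend on $\omega$. Let $K_n$ be the number of groups of size $n$.

\begin{theorem}\label{th:sph}
Let $d\ge2$. There is $\beta_0(d)$ such that for $\beta\ge\beta_0$ one has $\chi<\infty$, and the following holds for all $v,\eta,\rho>0$, with a constant $\kappa=\kappa(d,\beta)>0$.
\begin{itemize}
\item[(i)] \emph{Disorder.} If $\rho<\rho_c$, then $\E|\Phi|^2=O(1/N)$. If $\rho=\rho_c$, then $\E|\Phi|^2\to0$.
\end{itemize}
Now let $\Delta=\rho-\rho_c>0$ and $\eps_*=\kappa\min(\Delta,1)$.
\begin{itemize}
\item[(ii)] \emph{Long-range order.} With high probability some group has more than $\eps_*V$ members, and
\[
(\eps_*/\rho)^2\le\liminf\E|\Phi|^2\le\limsup\E|\Phi|^2\le(\Delta/\rho)^2 .
\]
\item[(iii)] \emph{Coexistence.} For each $n$, $K_n/V\to\eta\beta p_n$ in probability. For each $\delta>0$ there is $\eps>0$ such that, with high probability, the number of particles in groups larger than $\eps V$ is within $\delta V$ of $\Delta V$.
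\item[(iv)] \emph{The flocks neither collapse nor freeze.} For each $\eps>0$ there is $\theta>0$ such that, with high probability, no ball of radius $\theta L$ contains $\eps V$ members of one group. For large $L$, members of groups larger than $\eps_*V$ tumble at a total mean rate of at least $cN$.
\end{itemize}
\end{theorem}

We show that the groups form an ideal gas of percolation clusters. We then prove that $-\log p_n$ is of order $n^\alpha$. Small groups can therefore hold a density of at most $\rho_c$, and since $\alpha<1$ the excess prefers macroscopic groups. This is the mechanism of Fisher's droplet model \cite{Fis}. Product laws of this kind are familiar from reversible clustering processes \cite{Kel}.

\begin{remark}
By (ii), the root mean square polarisation vanishes linearly as $\rho\downarrow\rho_c$. The only role of (R2) is to prevent, by a local test, closed chains around the torus. It can be replaced by the condition that $\gamma\cup\{x\}$ has no closed chain, which is automatic in $\R^d$. The results and their proofs are unchanged.
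\end{remark}

\subsection{The clock model: strategy and results}

\begin{theorem}\label{th:clock}
Consider the clock model with $d\ge2$ and any $v>0$. Let $\eps\in(0,1/2)$.
\begin{itemize}
\item[(i)] \emph{Disorder.} If $2^d|B|\rho\,(e^{\beta|B|}-1)<1$, then $\E|\Phi|^2=O(1/N)$.
\item[(ii)] \emph{Long-range order.} There are $\beta_1,\kappa>0$, depending only on $d$ and $\eps$, such that
\[
\beta\ge\beta_1,\quad \eps\le\frac{\rho}{q\beta}\le1-\eps\qquad\Longrightarrow\qquad\liminf\E|\Phi|^2\ge\frac\kappa q .
\]
\item[(iii)] \emph{Persistence.} There are $\beta_2,\delta,c>0$, depending only on $d,q,\eps$, with the following property. Let $\beta\ge\beta_2$ and $|\rho/\beta-1|<\delta$, and start from $\mu_N$. With high probability, one and the same heading is carried by at least $(1-\eps)N$ particles at every time $t\le\exp(cL^{d-1})$.
\end{itemize}
\end{theorem}

Here $\mu_N$ is a product of $q$ Widom--Rowlinson fluids \cite{WR}, conditioned on the total number of particles. Each fluid has a liquid--gas transition \cite{Rue,CCK}. That alone does not give polar order, because the liquid could be shared equally between the headings. We rule this out with surface-order estimates and a correlation inequality.

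\begin{remark}
At any large fixed density, (i) applies for small $\beta$, and (ii) and (iii) apply for $\beta$ near $\rho$ when $\eps$ is small. So varying the noise produces a transition. Parts (ii) and (iii) show that the metastability described in \cite{Ben} is not shared by all flocks with a discrete symmetry; they say nothing about the active Ising model itself. We expect, but do not prove, that order is lost when $\rho\gg q\beta$, since every heading should then be dense.
\end{remark}

\section{The stationary law: proof of Theorem \ref{th:law}}\label{sec:law}

\noindent\textbf{Step 1: one-particle decomposition.} Consider the spherical model, and let $\xi'$ be the state of the particles other than $i$. In an admissible state, $i$ is alone exactly when its group is a singleton. If the state is admissible and $i$ is free, then $\xi'$ is admissible by (R1).

Conversely, adding a singleton or a redundant point to an admissible $\xi'$ gives an admissible state in which $i$ is free. Indeed, (R1) keeps one leader, and by (R2) a closed chain through $x_i$ could be rerouted to a closed chain avoiding $x_i$.

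Since $|(\gamma\cup\{x\})+W_\omega|=|\gamma+W_\omega|+|B|/2-|(x+W_\omega)\cap(\gamma+W_\omega)|$, we obtain
\begin{equation}\label{eq:dec}
\mathbf 1\{i\text{ free}\}\,m_N=e^{-\beta|B|/2}\,m_{N-1}(d\xi')\,dx_i\,\mathcal K_i(d\omega_i).
\end{equation}
For the clock model the same identity holds with $|B|$ in place of $|B|/2$, every particle being free.

\smallskip\noindent\textbf{Step 2: invariance.} By \eqref{eq:dec}, a ring of clock $i$ acts on $\{i\text{ free}\}$ by resampling $\omega_i$ from its conditional law. It acts as the identity elsewhere, so it preserves $\mu_N$. Transport translates each group rigidly. It preserves Lebesgue measure, admissibility and the volumes in $m_N$, hence also $\mu_N$. The ringing times do not depend on the state, so $\mu_N$ is stationary.

\smallskip\noindent\textbf{Step 3: convergence.} By Doeblin's theorem it suffices to bound the transition kernel at some time below by a fixed nonzero measure. In this step the constants may depend on $N$ and $L$.

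In the spherical model, a free particle tumbles at a ring with probability at least $\eta/(\eta+Ne^{\beta|B|})$. As there is no closed chain, we can order the particles so that none is seen by a later member of its group. A particle seen by nobody is free. So, with probability bounded below, the clocks ring once each in this order during $[0,1]$ and every particle tumbles. All groups are then singletons.

Next require each particle to ring exactly twice in a further interval of length $T$, at times $s\le1$ and $s+t$, and to tumble both times. If its successive headings are $u_0,u_1,u_2$, its displacement is
\[
v\big[su_0+(T-s)u_2+t(u_1-u_2)\big].
\]
For fixed $s$ and $u_2$, the Lipschitz map $(t,u_1)\mapsto t(u_1-u_2)$ on $(0,T-s)\times\Sp$ covers a ball of radius $T-s$. The image measure therefore dominates a multiple of Lebesgue measure on that ball. For large $T$, the transition kernel at time $T+1$ thus dominates a multiple of the uniform measure on $(\Omega_L\times\Sp)^N$.

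In the clock model, require each particle to ring exactly $q+1$ times in $[0,T]$, the first time before $1$ and the last time after $T-1$. It takes the $q$ headings in a fixed order and then an arbitrary prescribed heading. Every choice has probability at least $e^{-\beta|B|}/q$. The $q$ intermediate durations are uniform on a simplex. They give a displacement $vT'\zeta$, with $T'\ge T-2$, where $\zeta$ has a density bounded below near the origin, which is interior to the convex hull of $E$. We conclude as before. \qed

\section{The spherical model: proof of Theorem \ref{th:sph}}\label{sec:sphproof}

\subsection{Reduction to percolation}

Define the cluster $\C^L_\omega$ like $\C$, but on $\Omega_L$, and put
\[
p^L_n=\int\Pp\big(|\C^L_\omega|=n,\ \C^L_\omega\text{ has no closed chain}\big)\,d\omega,\qquad\lambda_n=\eta\beta Vp_n^L .
\]
For fixed $n$ and large $L$ we have $p^L_n=p_n$.

\begin{lemma}\label{lem:gas}
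If $\sum nk_n=N$, the probability that $K_n=k_n$ for all $n$ is proportional to $\prod_n\lambda_n^{k_n}/k_n!$. Given the partition into groups, the groups are independent and their laws are translation invariant. A group of size $n$, seen from its leader, has the law of $(\C^L_\omega,\omega)$ with $\omega$ uniform, conditioned on having size $n$ and no closed chain. Moreover
\begin{equation}\label{eq:pol}
\E|\Phi|^2=N^{-2}\sum_nn^2\,\E K_n .
\end{equation}
\end{lemma}

\begin{proof}
A group is admissible with leader $0$ if and only if it has no closed chain and a chain leads to $0$ from each of its other points. Such a set $\gamma\subset\Pi\cup\{0\}$ equals $\C^L_\omega$ if and only if $\gamma+W_\omega$ contains no further point of $\Pi$. By the Mecke formula (A1), with $\gamma=\{0,x_2,\dots,x_n\}$,
\[
p^L_n=\frac{\beta^{n-1}}{(n-1)!}\iint\mathbf 1\{\gamma\text{ admissible with leader }0\}\,e^{-\beta|\gamma+W_\omega|}\,dx_2\cdots dx_n\,d\omega .
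\]
The same formula holds with a test function of $(\gamma,\omega)$ inserted.

There are $n$ choices for the leader, and its position contributes a factor $V$. So a block of size $n$ in \eqref{eq:msph} has mass $n!\beta^{-n}\lambda_n$. The number of partitions with $k_n$ blocks of size $n$ is $N!/\prod_n(n!)^{k_n}k_n!$. This gives the stated laws. Finally, the law of each group is invariant under $(x,\omega)\mapsto(-x,-\omega)$. Given the partition, the headings of the groups are therefore independent and centred, which gives \eqref{eq:pol}.
\end{proof}

\subsection{The probability of a large cluster}

\begin{prop}\label{prop:tail}
For $\beta\ge\beta_0(d)$ there are $c_1,C_1,L_0>0$ and $\delta_1\in(0,1/2]$, depending on $d$ and $\beta$, such that
\[
e^{-C_1n^\alpha}\le p^L_n\le C_1e^{-c_1n^\alpha}\qquad\text{for }L\ge L_0,\ 1\le n\le\delta_1V .
\]
In particular the same bounds hold for $p_n$, and $\chi<\infty$.
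\end{prop}

For Bernoulli percolation on $\Z^d$ such bounds are classical \cite{ADS,KZ}. We need them for the oriented continuum model on the torus, uniformly in $\omega$.

We begin with a counting lemma. Fix an integer $r_0\ge1$ and let $M$ be large. Join two sites of $\Z_M^d$ when their sup-distance is at most $r_0$, and write $\partial A$ for the edge boundary of $A$ in this graph. A nonempty set $A$ is a \emph{cell} if $A$ and $A^c$ are connected and $|A|\le M^d/2$. By (A3), every cell satisfies
\begin{equation}\label{eq:iso}
|\partial A|\ge c|A|^\alpha\ge c|A|/M .
\end{equation}

\begin{lemma}\label{lem:cells}
At most $C^k$ cells contain a given site and have $|\partial A|=k$, where $C=C(d,r_0)$.
\end{lemma}

\begin{proof}
We use the cycle-space argument of Tim\'ar \cite{Tim}. Split $\partial A$ into components, two edges being adjacent if they share a vertex. Every triangle contains an even number of edges of each component.

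Suppose that a component $\Gamma$ has fewer than $M/(10r_0)$ edges. It lies in a box of side at most $M/10$, which we lift to $\Z^d$. Triangles generate the cycles of the lifted graph, so $\Gamma$ is the edge boundary of some set $A'\subset\Z^d$. The exterior of the box is connected, so we may take $A'$ inside the box. Then $\Gamma=\partial A'$ on the torus too. Both $A$ and $A^c$ are connected and contain no edge of $\Gamma$, so $A'$ is one of them. Comparing sizes gives $A'=A$. Thus $\partial A$ is connected and passes within distance $r_0k$ of the given site. By (A3) there are at most $C^k$ such boundaries.

Otherwise every component has $k_j\ge M/(10r_0)$ edges, and can be chosen in at most $M^dC^{k_j}\le(C')^{k_j}$ ways. There are at most $2^k$ choices of the sequence $(k_j)$. In both cases $\partial A$ and the given site determine $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
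Fix $\omega$ and write $W=W_\omega$ and $\C=\C^L_\omega$. No constant below depends on $\omega$.

\smallskip\noindent\textbf{Step 1: holes.} Divide $\Omega_L$ into $M^d$ cubes $Q_z$ of side $a\in[a_0/2,a_0]$, where $a_0=1/(7\sqrt d)$. Let $r_0=\lceil2/a_0\rceil+1$. The set $S$ of those $z$ for which $Q_z$ meets $\C$ is connected and contains the site of the origin. We call the components of $S^c$ \emph{holes}. The complement of a hole is connected.

Choose $u_0\in\Z^d$ with $|au_0+\omega/2|\le a\sqrt d$. Let $U$ consist of $u_0$ and the $d$ vectors obtained by adding a coordinate vector to it. Since $W$ contains the open ball of centre $-\omega/2$ and radius $1/2$, we have $Q_{z+u}\subset x+W$ for all $x\in Q_z$ and $u\in U$. Hence every hole $H$ is \emph{screened}, by which we mean that the cubes indexed by $H\setminus(H+u)$ contain no point of $\Pi$, for all $u\in U$.

For any set $H$, the quantity $b_u=|H\setminus(H+u)|=\frac12|H\triangle(H+u)|$ is even and subadditive in $u$. As $U$ generates $\Z^d$, this gives $|\partial H|\le C\max_{u\in U}b_u$. Therefore
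\begin{equation}\label{eq:screen}
\Pp(H\text{ is screened})\le e^{-c_2\beta|\partial H|},\qquad c_2=c_2(d)>0 .
\end{equation}
These events are independent for disjoint sets $H$.

\smallskip\noindent\textbf{Step 2: upper bound.} Suppose that $s\le|S|\le M^d/2$. If some hole has at least $M^d/2$ sites, its complement is a cell containing $S$. By \eqref{eq:iso}, \eqref{eq:screen} and Lemma \ref{lem:cells}, this has probability at most $e^{-cs^\alpha}$ when $\beta$ is large.

Otherwise all holes are cells. Then the total size $\Sigma$ of the holes that are cells is at least $M^d/2$. Expand $e^{\Sigma/M}=\prod_H\big(1+(e^{|H|/M}-1)\big)$ over families of disjoint cells. Using \eqref{eq:screen} and $e^x-1\le xe^x$, we get
\[
\log\E e^{\Sigma/M}\le\sum_{H\text{ cell}}\frac{|H|}M\,e^{|H|/M-c_2\beta|\partial H|}
=M^{d-1}\sum_{H\text{ cell},\ H\ni0}e^{|H|/M-c_2\beta|\partial H|}.
\]
By \eqref{eq:iso} and Lemma \ref{lem:cells}, the last sum is at most $1/4$ for large $\beta$. Markov's inequality now gives
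\begin{equation}\label{eq:S}
\Pp(s\le|S|\le M^d/2)\le e^{-cs^\alpha}+e^{-M^{d-1}/4}.
\end{equation}

If $|\C|=n\le V/2$, then $|S|\le M^d/2$ and $M^{d-1}\ge n^\alpha$. A union bound over connected sets and the exponential moment of the Poisson law give
\[
\Pp(|\C|=n,\ |S|\le\delta n)\le\sum_{j\le\delta n}C^je^{(e-1)\beta a^dj}e^{-(n-1)}\le Ce^{-n/2}
\]
for small $\delta=\delta(d,\beta)$. Together with \eqref{eq:S} for $s=\delta n$, this proves the upper bound.

\smallskip\noindent\textbf{Step 3: growing a cluster.} Choose linearly independent vectors $w_1,\dots,w_d$ and a radius $b=b(d)>0$ such that $w_j+2bB\subset W$ and the balls $B_z=\sum_jz_jw_j+bB$, $z\in\Z^d$, are disjoint. Call $z$ \emph{open} if $B_z$ meets $\Pi$. If $z'$ is obtained from $z$ by lowering one coordinate by one, every point of $B_z$ sees every point of $B_{z'}$.

Let $r=\lceil(4n)^{1/d}\rceil$ and $D=(dr+1)B$. For small $\delta_1$ and large $L$ we have $dr+3<L/4$, so we may work in $\R^d$. Let $\C_D$ be the cluster of the origin formed from $\Pi\cap D$. The sites of $\{0,\dots,r\}^d$ having a zero coordinate are all open with probability at least $e^{-Cr^{d-1}}$. In that case their points belong to $\C_D$, except possibly those of $B_0$.

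Let $X$ count the sites of $\{1,\dots,r\}^d$ from which a decreasing path of open sites in $\{1,\dots,r\}^d$ reaches a site with a coordinate equal to one. It is independent of the previous event. By (A2), $\E X\ge r^d/2$ for large $\beta$. Since $X\le r^d$, we get $\Pp(X\ge r^d/4)\ge1/4$. Hence
\[
\Pp(|\C_D|\ge n)\ge e^{-Cr^{d-1}}.
\]

\smallskip\noindent\textbf{Step 4: stopping it at size $n$.} Reveal $\Pi\cap D$ in the order of increasing depth $-x\cdot\omega$. Whether a point belongs to $\C_D$ is decided by the points of smaller depth. So the depth $\tau$ of the $n$th point of $\C_D$ is a stopping time. On $\{\tau<\infty\}$, require that $\Pi$ have no point in
\[
\{x\in D:\tau<-x\cdot\omega<\tau+1\}\ \cup\ \big((dr+2)B\setminus D\big).
\]
This set has volume at most $Cr^{d-1}$. By (A1) the conditional probability is at least $e^{-C\beta r^{d-1}}$. When this happens, $\C$ consists exactly of the first $n$ points of $\C_D$. It has no closed chain, because depth decreases along chains. Since $r^{d-1}\le Cn^\alpha$, the lower bound follows.
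\end{proof}

\subsection{Condensation}

We now prove Theorem \ref{th:sph}.

\smallskip\noindent\textbf{Step 1: the case $\rho<\rho_c$.} The functions $\eta\beta\sum np^L_nz^n$ converge locally uniformly on $[0,1)$ to a strictly increasing function with range $[0,\rho_c)$. So for large $L$ there is $z_L$ with $\sum n\lambda_nz_L^n=N$, and $z_L\to z\in(0,1)$. Let $\tilde K_n$ be independent Poisson variables of means $\lambda_nz_L^n$, and let $Y=\sum n\tilde K_n$. By Lemma \ref{lem:gas}, $(K_n)$ has the law of $(\tilde K_n)$ given $Y=N$.

We have $\E Y=N$ and $\operatorname{Var}Y\le CV$, and the mean of $\tilde K_1$ is of order $V$. Condition on $Y-\tilde K_1$. Chebyshev's inequality and Stirling's formula give $\Pp(Y=N)\ge cV^{-1/2}$ and $\sup_m\Pp(Y=m)\le CV^{-1/2}$. Therefore
\[
\E K_n=\lambda_nz_L^n\,\frac{\Pp(Y=N-n)}{\Pp(Y=N)}\le CVz_L^n ,
\]
and \eqref{eq:pol} gives $\E|\Phi|^2\le C/N$.

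\smallskip\noindent\textbf{Step 2: the normalising constant for $\rho\ge\rho_c$.} From now on, $\tilde K_n$ for $n\le\delta_1V$ are independent Poisson variables of means $\lambda_n$, and $Y=\sum_{n\le\delta_1V}n\tilde K_n$. By Proposition \ref{prop:tail}, $\E Y/V\to\rho_c$ and $\operatorname{Var}Y\le CV$. Put
\[
Z_m=\exp\Big(-\sum_{n\le\delta_1V}\lambda_n\Big)\sum_{(k_n):\ \sum nk_n=m}\ \prod_n\frac{\lambda_n^{k_n}}{k_n!}\ \ge\ \Pp(Y=m).
\]
For $m\le N$, the number of groups larger than $\delta_1V$ is bounded, and $\sum_n\lambda_n\le\eta\beta V$. These groups therefore contribute a factor of at most $V^C$. For $m\le N$ and any event $F$ that involves only the sizes $n\le\delta_1V$, we obtain
\begin{equation}\label{eq:transfer}
Z_m\le V^C,\qquad\mu_N\big((K_n)\in F\big)\le V^C\,\Pp\big((\tilde K_n)\in F\big)/Z_N .
\end{equation}

If $\rho=\rho_c$, then with high probability $N-(Y-\tilde K_1)=\lambda_1+o(V)$. The variable $\tilde K_1$ takes any such value with probability $e^{-o(V)}$. So $Z_N\ge e^{-o(V)}$.

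If $\Delta>0$, let $k=\lceil2\Delta/\delta_1\rceil$. With high probability $\sum_{n\le\sqrt V}n\tilde K_n=(\rho_c+o(1))V$. Write the difference between $N$ and this sum as $n_1+\dots+n_k$, with
\[
n_j=(\Delta/k+o(1))V\in(\sqrt V,\delta_1V].
\]
The sum of the $\lambda_n$ over this interval tends to zero. So the sizes present in it are exactly $n_1,\dots,n_k$ with probability at least $\prod_j\lambda_{n_j}/(2\,k!)$. Since $\sum_jn_j^\alpha\le k^{1/d}(2\Delta V)^\alpha$, Proposition \ref{prop:tail} gives, for large $L$,
\begin{equation}\label{eq:Z}
Z_N\ge\exp\big(-C_2\max(\Delta^\alpha,\Delta)\,V^\alpha\big),\qquad C_2=C_2(d,\beta).
\end{equation}

\smallskip\noindent\textbf{Step 3: small groups.} A deviation of order $V$ of $\tilde K_n$ has probability at most $e^{-cV}$. By \eqref{eq:transfer} and Step 2, $K_n/V\to\eta\beta p_n$ in probability whenever $\rho\ge\rho_c$. For every $\ell$,
\[
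\sum_nn^2K_n\le\ell N+\Big(N-\sum_{n\le\ell}nK_n\Big)^2 .
\]
Let $L\to\infty$ and then $\ell\to\infty$ in \eqref{eq:pol}. This gives $\limsup\E|\Phi|^2\le(1-\rho_c/\rho)^2$, which completes (i) and proves the upper bound in (ii).

\smallskip\noindent\textbf{Step 4: intermediate groups.} Let $\Delta,\delta>0$ and $\eps\in(0,\delta_1]$. Choose $\ell$ such that
\[
\eta\beta C_1\sum_{n>\ell}ne^{-c_1n^\alpha/2}\le\delta/4 .
\]
Put $Y'=\sum_{\ell<n\le\eps V}n\tilde K_n$ and $t=\frac{c_1}2(\eps V)^{-1/d}$. For $n\le\eps V$ we have $tn\le c_1n^\alpha/2$. Hence
\[
\log\E e^{tY'}=\sum_{\ell<n\le\eps V}\lambda_n(e^{tn}-1)\le t\delta V/4,
\qquad
\Pp(Y'\ge\delta V/2)\le\exp\big(-\tfrac{c_1}8\delta\eps^{-1/d}V^\alpha\big).
\]
Suppose that
\begin{equation}\label{eq:eps}
\tfrac{c_1}8\,\delta\,\eps^{-1/d}\ge2C_2\max(\Delta^\alpha,\Delta).
\end{equation}
By \eqref{eq:transfer} and \eqref{eq:Z}, with high probability the groups with size in $(\ell,\eps V]$ hold fewer than $\delta V/2$ particles. By Step 3, the number of particles in groups of size at most $\ell$ is within $\delta V/3$ of $\rho_cV$. This proves (iii).

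For $\delta=\Delta/2$, condition \eqref{eq:eps} holds with $\eps=\kappa\min(\Delta,1)$ and $\kappa=\kappa(d,\beta)$ small. So with high probability there is a group larger than $\eps_*V$. By \eqref{eq:pol}, this proves (ii).

\smallskip\noindent\textbf{Step 5: no collapse.} Consider a translation-invariant property of groups which $\C^L_\omega$ has with probability at most $e^{-cV}$, uniformly in $\omega$. By Lemma \ref{lem:gas}, the expected number of groups with this property is at most
\begin{equation}\label{eq:rare}
\eta\beta Ve^{-cV}\max_{m\le N}Z_m/Z_N\longrightarrow0 .
\end{equation}
Cover $\Omega_L$ by boundedly many balls of radius $2\theta L$ so that every ball of radius $\theta L$ lies in one of them. For small $\theta$, the probability that one of them contains $\eps V-1$ points of $\Pi$ is at most $e^{-cV}$. This proves the first part of (iv).

\smallskip\noindent\textbf{Step 6: no freezing.} Fix $r\in(0,1)$. Call a point $y$ of a configuration \emph{regular} if no other point lies within distance $r$ of the boundary of $y+W_\omega$ or of $y-W_\omega$.

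Divide $\Omega_L$ into cubes $Q$ of side between $1$ and $2$, and let $X_Q$ count the irregular points of $\Pi$ in $Q$. These variables have a finite range of dependence, $X_Q\le|\Pi\cap Q|$, and $\Pp(X_Q>0)\le Cr$. So every fixed exponential moment of $X_Q$ tends to one as $r\to0$. Split the cubes into boundedly many classes of independent ones and apply H\"older's inequality. For small $r$ this gives $\E\exp(\sum X_Q)\le e^{\eps_*V/8}$. Adding the origin affects only boundedly many cubes. Hence $\Pi\cup\{0\}$, and with it $\C^L_\omega$, has more than $\eps_*V/2$ irregular points with probability at most $e^{-cV}$. By \eqref{eq:rare} and (ii), with high probability there is a group larger than $\eps_*V$ with at least $\eps_*V/2$ regular members. The same holds under $\mu_{N-1}$.

Let $y$ be a regular member and $x\in y+\frac r2W_\omega$. Then $x$ sees $y$, and $x$ has the same relations of sight as $y$ with all other members. So $x$ satisfies (R1), and it satisfies (R2) through $y$. The sets $y+\frac r2W_\omega$ are disjoint, so the redundant positions for this group have volume at least $cV$. Comparing the two terms of \eqref{eq:sph} in \eqref{eq:dec}, we find
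\[
\mu_N(i\text{ is free and its group is larger than }\eps_*V)\ge c\,\mu_N(i\text{ is alone})=c\,\E K_1/N\ge c' .
\]

A free particle tumbles at rate at least $\eta/(\eta+(1+J)e^{\beta|B|})$, where $J$ counts the particles of other groups within distance one. Condition on the partition and on the group of $i$. The other groups have translation-invariant laws, so the conditional mean of $J$ is at most $|B|N/V$. By Jensen's inequality the conditional mean tumbling rate is bounded below. Summing over $i$ completes (iv). \qed

\section{The clock model: proof of Theorem \ref{th:clock}}\label{sec:clockproof}

Let $\nu$ be the law of the point process on $\Omega_L$ with density proportional to $e^{-\beta|\gamma+B|}$ with respect to the Poisson process of intensity $\beta$. Put $a_n=\nu(|\gamma|=n)$ and $N_e=|\gamma_e|$. By \eqref{eq:mclock}, the family $(\gamma_e)_{e\in E}$ has law $\nu^{\otimes q}$ conditioned on $\sum N_e=N$. Let $Z$ be the probability of this condition. The $\mu_N$-probability of an event is at most its $\nu^{\otimes q}$-probability divided by $Z$.

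\subsection{Surface-order estimates}

For an integer $k\ge1$, divide $\Omega_L$ into $k^d$ boxes of side $L/k$. A box $\Lambda$ is \emph{$\eps$-mixed} for $\gamma$ if
\[
\frac{|\gamma\cap\Lambda|}{\beta|\Lambda|}\notin[0,\eps]\cup[1-\eps,1+\eps].
\]

\begin{lemma}\label{lem:mixed}
For $\eps\in(0,1/4)$ there are $c_\eps,\beta_\eps>0$, depending only on $d$ and $\eps$, such that for $\beta\ge\beta_\eps$, $1\le j\le k^d$ and all large $L$,
\[
\nu(\text{at least $j$ boxes are $\eps$-mixed})\le\exp\big(-c_\eps j\beta(L/k)^{d-1}\big).
\]
Moreover there are integers $n_-\le\eps\beta V$ and $n_+\in[(1-\eps)\beta V,(1+\eps)\beta V]$ with $a_{n_\pm}\ge V^{-2}$.
\end{lemma}

\begin{proof}
We use the two-colour and random-cluster representations \cite{WR,CCK}. Take independent red and blue Poisson processes $\gamma,\gamma^b$ of intensity $\beta$, conditioned to have no red--blue pair at distance less than one. Then $\gamma$ has law $\nu$. Given $\gamma^b$, it is a Poisson process of intensity $\beta$ outside $\gamma^b+B$.

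Link points at distance less than one. The union $\gamma\cup\gamma^b$ has density proportional to $2^{\#\text{components}}$ with respect to the Poisson process of intensity $\beta$. Adding a point lowers the number of components by at most $3^d$. Subdivide the boxes into cubes of side $a\in[a_0/2,a_0]$, with $a_0=1/(7\sqrt d)$. Given the union outside a cube, that cube is empty with probability at most $\exp(-2^{-3^d}\beta a^d)$. So the occupied cubes dominate independent site percolation in which sites are closed with this probability.

Call a box \emph{good} if a nearest-neighbour connected set of occupied cubes fills a fraction at least $1-\eps'$ of it, where $\eps'$ will be small. Let $u=u(d,\eps')$ be given by (A4). For large $\beta$, our percolation dominates the union of $h\ge c\beta$ independent percolations whose sites are closed with probability $u$. A box that is not good for the union is not good for any of them. So the probability that $j$ given boxes are not good is at most $\exp(-cj\beta(L/k)^{d-1})$.

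Points in equal or adjacent cubes have the same colour, so the large component of a good box $\Lambda$ has a single colour. If it is blue, then $|\Lambda\cap(\gamma^b+B)|\ge(1-\eps')|\Lambda|$. If it is red, then
\[
|\Lambda\cap(\gamma^b+B)|\le C\eps'|\Lambda|+C(L/k)^{d-1}.
\]
Except with probability $e^{-cV}$, every box has $|\gamma\cap\Lambda|$ within $\eps\beta|\Lambda|/2$ of its conditional mean $\beta|\Lambda\setminus(\gamma^b+B)|$. For small $\eps'=\eps'(d,\eps)$, no good box is then $\eps$-mixed. A union bound over the choice of $j$ boxes proves the first claim.

For $k=1$, the large component is red or blue with equal probability. So each of the two intervals has probability at least $1/3$, and $n_\pm$ exist by the pigeonhole principle.
\end{proof}

The matching lower bound comes from a reflection principle.

\begin{lemma}\label{lem:swap}
There is $C_*=C_*(d)$ such that for integers $1\le k\le L$, $n_-<n_+$ and $0\le m\le(n_+-n_-)/k^d$,
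\[
a_{n_+-m}\,a_{n_-+m}\ge k^{-d}\exp\big(-C_*\beta(L/k)^{d-1}\big)\,a_{n_+}a_{n_-}.
\]
\end{lemma}

\begin{proof}
Let $(\gamma,\gamma')$ have law $\nu\otimes\nu$. Put $\Lambda_t=[0,t]\times[0,L/k]^{d-1}$ and $D(t)=|\gamma\cap\Lambda_t|-|\gamma'\cap\Lambda_t|$. If $|\gamma|=n_+$ and $|\gamma'|=n_-$, then in some box the two counts differ by at least $m$ in favour of $\gamma$. By translation invariance, the event
\[
\{|\gamma|=n_+,\ |\gamma'|=n_-,\ D(L/k)\ge m\}
\]
has probability at least $k^{-d}a_{n_+}a_{n_-}$.

Almost surely $D$ moves by unit steps. On this event let $\tau$ be the first time at which $D=m$, and exchange $\gamma$ and $\gamma'$ inside $\Lambda_\tau$. The new sizes are $n_+-m$ and $n_-+m$. The map is injective, because $\tau$ is the first time at which the new difference equals $-m$. It only relabels the points of $\gamma\cup\gamma'$, so it preserves the product Poisson measure.

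The function $\mathbf 1_{\gamma+B}+\mathbf 1_{\gamma'+B}$ changes only within distance one of the boundary of $\Lambda_\tau$. Hence the density decreases at most by a factor $\exp(C_*\beta(L/k)^{d-1})$.
\end{proof}

\subsection{A correlation inequality}

The next lemma turns a local imbalance between two headings into a global one. It is in the spirit of the duplicated variables of Lebowitz \cite{Leb}.

\begin{lemma}\label{lem:corr}
For distinct $e,e'\in E$ and any Borel set $\Lambda\subset\Omega_L$,
\[
\E|\Phi|^2=\frac q{2N^2}\,\E(N_e-N_{e'})^2\ge\frac q{2N^2}\,\E\big(|\gamma_e\cap\Lambda|-|\gamma_{e'}\cap\Lambda|\big)^2 .
\]
\end{lemma}

\begin{proof}
The $N_e$ are exchangeable and the vectors of $E$ sum to zero. So $\E|\sum N_ee|^2=q\,(\E N_e^2-\E N_eN_{e'})$, which is the identity.

Condition on all positions, on the set $I$ of particles with heading $e$ or $e'$, and on the other headings. Encode the headings in $I$ by signs $s_i=\pm1$. Their conditional law is proportional to
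\[
\exp\Big(\beta\int_{\Omega_L}\mathbf 1\{s\text{ is constant on }I_y\}\,dy\Big),\qquad I_y=\{i\in I:|x_i-y|<1\}.
\]
For nonempty $J$, the indicator that $s$ is constant on $J$ equals $2^{1-|J|}\sum_A\prod_{i\in A}s_i$, where $A$ runs over the even subsets of $J$. The weight is therefore a polynomial in the $s_i$ with nonnegative coefficients. It follows that every $s_is_j$ has a nonnegative conditional mean. So $\E(\sum_{i\in I}s_i)^2\ge\E(\sum_{i\in I,\,x_i\in\Lambda}s_i)^2$.
\end{proof}

\subsection{Conclusion}\mbox{}

\smallskip\noindent\textbf{Step 1: proof of (i).} Given the other particles, $(x_i,\omega_i)$ has a density proportional to a function $g$ with values in $[1,e^{\beta|B|}]$, relative to the uniform probability on $\Omega_L\times E$. Changing the state of one other particle changes $g$ only on a set of probability at most $2|2B|/(qV)\le2^d|B|/V$. So the conditional law changes in total variation by at most $2^d|B|(e^{\beta|B|}-1)/V$. For large $L$, the assumption allows us to apply (A5) to each coordinate of $\sum\omega_i$. Since $\E\omega_i=0$, we obtain (i).

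\smallskip\noindent\textbf{Step 2: proof of (ii).} Apply Lemma \ref{lem:mixed} with $\eps/2$. For large $L$ we have $qn_-\le N\le qn_+$. So $N$ is a sum of $q-1$ terms equal to $n_-$ or $n_+$ and of one term in $[n_-,n_+]$. Lemma \ref{lem:swap} with $k=1$ gives
\[
Z\ge V^{-C}\exp(-C_*\beta L^{d-1}).
\]
Choose $k=k(d,\eps)$ with $c_{\eps/2}\,k/2>C_*$, and take $j=\lceil k^d/2\rceil$ in Lemma \ref{lem:mixed}. With high probability under $\mu_N$, at most half of the boxes are $(\eps/2)$-mixed for $\gamma_e$. By translation invariance, a fixed box $\Lambda$ is mixed with probability at most $2/3$ for large $L$.

Put $X_e=|\gamma_e\cap\Lambda|/(\beta|\Lambda|)$ and $\bar X=N/(q\beta V)$. For large $L$, the number $\bar X$ is at distance at least $\eps/3$ from $[0,\eps/2]\cup[1-\eps/2,1+\eps/2]$. Hence $\E(X_e-\bar X)^2\ge\eps^2/27$.

Given $(N_e)$, the $X_e$ are independent, and their means $y_e=N_e/(\beta V)$ average to $\bar X$. By exchangeability, $\E(y_e-y_{e'})^2=\frac{2q}{q-1}\E(y_e-\bar X)^2$ for $e\ne e'$. Adding the conditional variances gives
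\[
\E(X_e-X_{e'})^2\ge2\,\E(X_e-\bar X)^2\ge2\eps^2/27 .
\]
Since $|\Lambda|=V/k^d$ and $N\le q\beta V$, Lemma \ref{lem:corr} yields $\E|\Phi|^2\ge\eps^2/(27qk^{2d})$.

\smallskip\noindent\textbf{Step 3: proof of (iii).} Let $\eps_0=\eps/(4q)$ and $c_0=c_{\eps_0}$. Choose $k\ge2$ with $C_*k^{1-d}\le c_0/2$, and put $\delta=k^{-d}/4$. Take $n_\pm$ from Lemma \ref{lem:mixed} with parameter $\delta/q$. For large $L$, the integer $m=N-n_+-(q-1)n_-$ satisfies
\[
|m|\le2\delta\beta V\le(n_+-n_-)/k^d .
\]
If $m\le0$, replace $n_+$ by $n_++m$. If $m>0$, replace one term $n_-$ by $n_-+m$. In both cases Lemma \ref{lem:swap} gives $Z\ge V^{-C}\exp(-c_0\beta L^{d-1}/2)$.

Let $F$ be the event that the whole torus is $\eps_0$-mixed for some $\gamma_e$. Lemma \ref{lem:mixed} with a single box gives $\mu_N(F)\le\exp(-c_0\beta L^{d-1}/3)$ for large $L$. Since $|N/(\beta V)-1|\le1/16$, outside $F$ exactly one heading has $N_e\ge(1-\eps_0)\beta V$. Each of the others has $N_e\le\eps_0\beta V$, and together they carry at most $\eps N$ particles.

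One ring changes each $N_e$ by at most one. So the dominant heading cannot change unless the process visits $F$. Rings occur at total rate $N$ and preserve $\mu_N$. Hence the probability of visiting $F$ before time $T$ is at most $(1+NT)\mu_N(F)$. This tends to zero for $T=\exp(c_0\beta L^{d-1}/4)$. \qed

\appendix
\section{Some known results}

\begin{itemize}
\item[(A1)] \emph{Poisson processes} \cite{LP}. Let $\Pi$ have intensity $\beta$. For measurable $f\ge0$,
\[
\E\sum_{\zeta\subset\Pi,\ |\zeta|=n}f(\zeta,\Pi\setminus\zeta)=\frac{\beta^n}{n!}\int\E f(\{x_1,\dots,x_n\},\Pi)\,dx_1\cdots dx_n .
\]
If a bounded region is revealed along one coordinate up to a stopping time, the unrevealed part of $\Pi$ is conditionally a Poisson process of intensity $\beta$.

\item[(A2)] \emph{Oriented percolation} \cite{Dur}. Let the sites of $\Z^d$, $d\ge2$, be open independently with probability $p$. The probability that an infinite oriented open path starts at a given site tends to one as $p\to1$.

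\item[(A3)] \emph{Isoperimetry and counting.} A subset $A$ of $\Z_M^d$ with $|A|\le M^d/2$ has at least $c(d)|A|^{(d-1)/d}$ nearest-neighbour boundary edges \cite{BL}. In a graph of bounded degree, at most $C^k$ connected sets of $k$ vertices, or of $k$ edges, contain a given one.

\item[(A4)] \emph{Dense percolation} \cite[Theorem 1.1]{DP}. For $d\ge2$ and $\eps'\in(0,1/2)$ there are $u,c>0$ with the following property. Let the sites of $\{1,\dots,n\}^d$ be closed independently with probability $u$. For large $n$, an open cluster with at least $(1-\eps')n^d$ sites exists with probability at least $1-\exp(-cn^{d-1})$.

\item[(A5)] \emph{Dobrushin's condition} \cite{Fol}. Let $\xi_1,\dots,\xi_N$ be random variables. Suppose that changing any one $\xi_j$ changes the conditional law of $\xi_i$ given the others by at most $b/N$ in total variation, where $b<1$. Then $\operatorname{Var}\sum_if(\xi_i)\le N\|f\|_\infty^2/(1-b)$ for every bounded measurable $f$.
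\end{itemize}

\end{document}
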